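\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm:QG}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tq}{\tilde{\mathbf{q}}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\tpsi}{\tilde{\bm{\psi}}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\td}{\tilde{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
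\DeclareMathOperator{\range}{range}

\title{A short proof of exponential ergodicity for a stochastic two--layer quasi--geostrophic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two--layer quasi--geostrophic model with additive noise in the upper layer is considered. Carigi, Br\"ocker and Kuna showed that, for large bottom friction, its transition probabilities contract in a weighted Wasserstein semimetric. A short and self--contained proof of their theorem is given. The usual truncated semimetric is replaced by a concave one, $d<1$, for which one application of Jensen's inequality to the Girsanov density gives $\cW_d\le 1-\sqrt{1-d}$ for all pairs of initial data. No total variation estimates, gluing of couplings or small sets are needed, and the generalised Harris theorem is replaced by a computation of a few lines.
\end{abstract}

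\paragraph{Keywords:} generalised coupling; Wasserstein contraction; stochastic geophysical flows.
\paragraph{AMS Subject Classification:} \textit{Primary:} 37L40, 60H15 \textit{Secondary:} 76U60, 86A08

\section{Introduction}
This paper is about the long time statistics of the two--layer quasi--geostrophic (2LQG) model, a standard description of stratified flow at mid--latitudes. A random wind stress drives the upper layer. The lower layer receives no noise and is damped by friction. Carigi, Br\"ocker and Kuna \cite[Theorem~4.1]{CBK} proved that the model is exponentially ergodic if the friction is strong and the noise excites enough modes. More precisely, there is a unique invariant measure and the transition probabilities contract in a Wasserstein semimetric, which yields a spectral gap on a space of H\"older observables. Our purpose is to simplify the proof.

The argument of \cite{CBK} belongs to the method of asymptotic, or generalised, couplings \cite{Hairer,Mattingly,HMS,GMR}, in the form given to it by Butkovsky, Kulik and Scheutzow \cite{BKS}. One first finds a control which steers one solution towards another, at a cost of which only a fractional moment is known to be finite. Four steps then lead from the control to the theorem:
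\begin{enumerate}[label=(\alph*)]
\item two total variation estimates for a Brownian motion with drift, one for small and one for large cost \cite[Theorem~A.5]{BKS};
\item the construction of a true coupling by the coupling and gluing lemmas;
\item separate proofs that a truncated semimetric $d_N$ is contracting and that a sublevel set of the energy is $d_N$--small, with $N$ and the time adjusted to suit both;
\item the generalised Harris theorem of Hairer, Mattingly and Scheutzow \cite[Theorem~4.8]{HMS}, whose proof treats three regimes of initial data.
\end{enumerate}
Later proofs of such contraction estimates for other equations, for instance \cite{GM,Hamaguchi,LiuLu}, also pass through a theorem of Harris type.

The need for two estimates in (a) and (c) comes from the truncation: all distant pairs have $d_N=1$, so they require an argument of their own. We work instead with
\[
 d=1-\exp\bigl(1-(1+N_0\vartheta)^{1/\alpha}\bigr),
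\]
where $\vartheta$ is a weighted version of $|x-y|^{2\alpha}$. This semimetric is comparable to $d_N$ but never reaches~$1$. The exponential lets $1-d$ absorb the Girsanov density, and the power $1/\alpha$ ensures that only the $\alpha$-th moment of the cost appears. Jensen's inequality then gives a strict contraction for \emph{every} pair of points (Lemma~\ref{lem:key}). This one lemma replaces (a)--(c), and what remains of (d) is the Cauchy--Schwarz inequality.

The choice of $d$ and Lemma~\ref{lem:key} are, as far as we know, new. The other ideas are not. The control and the energy estimates are those of \cite{CBK}, and the weighted premetric and the use of fractional moments come from \cite{BKS}. Designing a concave cost to obtain a contraction is familiar from \cite{Eberle,EM}, and bounding the overlap of two laws by Jensen's inequality is the idea behind the Bretagnolle--Huber inequality \cite{BH}. The Lyapunov function is brought in as in \cite{HMS}; see also \cite{Butkovsky} for costs that contract on sublevel sets. The use of dissipation to increase an exponential weight in time is standard, cf.~\cite{HM}. Everything we need from these works is proved below. We quote only standard stochastic calculus, basic properties of Wasserstein distances, and general results on well--posedness.

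\paragraph{Overview of the results}
On the periodic square $[0,L]^2$ the model reads
\begin{equation}\label{eq:QG}
\begin{split}
 &dq_1+J(\psi_1,q_1+\beta y)\,dt=(\nu\Delta^2\psi_1+f)\,dt+dW,\\
 &\partial_tq_2+J(\psi_2,q_2+\beta y)=\nu\Delta^2\psi_2-r\Delta\psi_2,
\end{split}
\end{equation}
where $J(\psi,\phi)=\nabla^\perp\psi\cdot\nabla\phi$, the potential vorticities and streamfunctions satisfy
\begin{equation}\label{eq:qpsi}
 q_1=\Delta\psi_1+F_1(\psi_2-\psi_1),\qquad q_2=\Delta\psi_2+F_2(\psi_1-\psi_2),
\end{equation}
and $W$ is a Wiener process with covariance $Q$. The constants $\nu,r,F_1,F_2$ are positive. Section~\ref{sec:model} contains the basic estimates for \eqref{eq:QG}. Section~\ref{sec:method} proves a contraction theorem for a general SPDE with additive noise, which includes the abstract result \cite[Theorem~3.7]{CBK}. Section~\ref{sec:QG} applies it to \eqref{eq:QG}.

\begin{introthm}[precise statement in Section~\ref{sec:QG}]
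Let $r>r_0$, and let the noise act on the first $n$ modes, where $\nu\lambda_n>2r$. Then \eqref{eq:QG} has a unique invariant measure, and for all large $t$
\[
 \cW_{\td}\bigl(P_t(\q_0,\cdot),P_t(\tq_0,\cdot)\bigr)\le Ce^{-ct}\,\td(\q_0,\tq_0)\qquad\text{for all }\q_0,\tq_0.
\]
\end{introthm}

The explicit constants are compared with those of \cite{CBK} in Remark~\ref{rmk:constants}.

\section{The stochastic 2LQG model}\label{sec:model}
\subsection{Setup and notation}
All functions are periodic with zero mean. Let $(e_j)$ be an orthonormal basis of $L^2$ with $-\Delta e_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\dots$, and let $\Pi_n$ project onto the span of $e_1,\dots,e_n$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $L^2$. The norm of $H^s$ is $\|\psi\|_s=|(-\Delta)^{s/2}\psi|$, and $\|\cdot\|=\|\cdot\|_1$. The same symbols are used on $\bH^s=H^s\times H^s$, where the layers are weighted by their depths:
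\[
 (\bpsi,\bphi)=h_1(\psi_1,\phi_1)+h_2(\psi_2,\phi_2),\qquad h_1F_1=h_2F_2=:p .
\]
Relation \eqref{eq:qpsi} defines a symmetric isomorphism $\bpsi\mapsto\q$ from $\bH^{s+2}$ to $\bH^s$. Throughout, $\bpsi,\tpsi$ are the streamfunctions of $\q,\tq$, and
\[
 \bxi=\q-\tq,\qquad \bphi=\bpsi-\tpsi .
\]
The phase space is $\cH=\bH^{-1}$, with scalar product and norm
\[
 \langle\q,\tq\rangle=-(\q,\tpsi),\qquad \tn{\q}^2=\|\bpsi\|^2+p|\psi_1-\psi_2|^2 .
\]
Since $p|\psi_1-\psi_2|^2\le(F_1+F_2)|\bpsi|^2$, Poincar\'e's inequality gives
\begin{equation}\label{eq:norms}
 \|\bpsi\|^2\le\tn{\q}^2\le a\|\bpsi\|^2\le\frac{a}{\lambda_1}|\Delta\bpsi|^2,\qquad a:=1+\frac{F_1+F_2}{\lambda_1}.
\end{equation}
Let $\cV=\bH^0$, normed by $\|\q\|_{\cV}=|\Delta\bpsi|$. The pairing $\langle\cdot,\cdot\rangle$ identifies $\cV'$ with $\bH^{-2}$. We assume $f\in H^{-2}$ and put $E_f=h_1\|f\|_{-2}^2$. The drift of \eqref{eq:QG} is the continuous map $\cN:\cV\to\cV'$,
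\[
 \cN(\q)=-B(\bpsi,\bpsi)-\beta\partial_x\bpsi+\nu\Delta^2\bpsi+(f,\,-r\Delta\psi_2)^t ,
\]
where $B$ is given by the bounded trilinear form on $\bH^2$
\[
 (B(\bpsi,\bm\eta),\bphi)=-\sum_{i=1}^2h_i\bigl(J(\psi_i,\phi_i),\,\Delta\eta_i+F_i\eta_{3-i}\bigr).
\]
This form is antisymmetric in $\bpsi$ and $\bphi$.

\begin{lemma}\label{lem:drift}
There is a constant $k_1>0$ such that, with $k=k_1^2/2\nu$, for all $\q,\tq\in\cV$
\begin{align}
 |(B(\bphi,\bphi),\bpsi)|&\le k_1\|\bphi\|\,|\Delta\bphi|\,|\Delta\bpsi|,\label{eq:B}\\
 \langle\cN(\q),\q\rangle&\le-\nu|\Delta\bpsi|^2+E_f^{1/2}|\Delta\bpsi|,\label{eq:coercive}\\
 \langle\cN(\q)-\cN(\tq),\bxi\rangle&\le k|\Delta\bpsi|^2\|\bphi\|^2-\tfrac\nu2|\Delta\bphi|^2-rh_2\|\phi_2\|^2.\label{eq:monotone}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{gather*}
 -(J(\phi_i,\psi_i),\Delta\phi_i)=\sum_{l=1}^2(J(\phi_i,\partial_l\psi_i),\partial_l\phi_i),\\
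 |(J(\phi_i,\psi_i),\phi_{3-i})|=|(J(\phi_1,\phi_2),\psi_i)|.
\end{gather*}
Both expressions are bounded by $C\|\nabla\bphi\|_{L^4}^2|\Delta\bpsi|$, so \eqref{eq:B} follows from Ladyzhenskaya's inequality. Antisymmetry and $(\partial_x\bpsi,\bpsi)=0$ give
\[
 \langle\cN(\q),\q\rangle=-\nu|\Delta\bpsi|^2-rh_2\|\psi_2\|^2-h_1(f,\psi_1),
\]
whence \eqref{eq:coercive}. Since $B(\bpsi,\bpsi)-B(\tpsi,\tpsi)=B(\bpsi,\bphi)+B(\bphi,\tpsi)$, they also give
\[
 \langle\cN(\q)-\cN(\tq),\bxi\rangle=-(B(\bphi,\bphi),\bpsi)-\nu|\Delta\bphi|^2-rh_2\|\phi_2\|^2 .
\]
Now \eqref{eq:B} and Young's inequality yield \eqref{eq:monotone}.
\end{proof}

\subsection{The stochastic forcing}
As in \cite{CBK}, $Q$ is trace class on $L^2$ and $Qe_j=\sigma_je_j$. With independent real Brownian motions $W_j$ and $\zeta_j=(\sqrt{\sigma_j}e_j,0)^t$, the model becomes
\begin{equation}\label{eq:QGvec}
 d\q=\cN(\q)\,dt+\sum_j\zeta_j\,dW_j .
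\end{equation}
The size of the noise enters through
\[
 T_Q=\sum_j\tn{\zeta_j}^2,\qquad S_Q=\frac{h_1\Tr Q}{\lambda_1^2}.
\]
Note that $\sum_j\langle\zeta_j,\q\rangle^2=h_1^2\sum_j\sigma_j(e_j,\psi_1)^2\le S_Q|\Delta\bpsi|^2$.

\subsection{Solutions of the model}\label{sec:solutions}
We use the following case of \cite[Theorem~1.1]{LR}. Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of separable Hilbert spaces, and let $\cN:\cV\to\cV'$ be continuous with
\begin{gather*}
 \langle\cN(v)-\cN(v'),v-v'\rangle\le C(1+\|v\|_{\cV}^2)\|v-v'\|_{\cH}^2,\\
 \langle\cN(v),v\rangle\le C(1+\|v\|_{\cH}^2)-c\|v\|_{\cV}^2,\qquad
 \|\cN(v)\|_{\cV'}\le C(1+\|v\|_{\cV})(1+\|v\|_{\cH})
\end{gather*}
for some $C,c>0$. Then the equation with drift $\cN$ and additive trace class noise has, for each initial point, a unique adapted solution with paths in $C([0,t];\cH)\cap L^2(0,t;\cV)$ for all $t$, and the solution is a Markov process.

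By Lemma~\ref{lem:drift} this applies to \eqref{eq:QGvec}. It also applies to two copies of \eqref{eq:QGvec} coupled by a bounded linear operator on $\cH\times\cH$, since adding such an operator preserves the three conditions. For two solutions of \eqref{eq:QGvec} with the same noise, \eqref{eq:monotone} gives the pathwise bound
\[
 \tn{\bxi(t)}^2\le\tn{\bxi(0)}^2\exp\Bigl(2k\int_0^t|\Delta\bpsi|^2ds\Bigr).
\]
Hence the process is Feller, and uniqueness holds up to any stopping time. Uniqueness in law follows from the Yamada--Watanabe theorem \cite{RSZ}.

Finally, put $V(\q)=\tn{\q}^2$ and $D(s)=|\Delta\bpsi(s)|^2$. It\^o's formula \cite[Theorem~4.2.5]{PR} and \eqref{eq:coercive} give
\begin{equation}\label{eq:energy}
 dV(\q)\le\bigl(-2\nu D+2\sqrt{E_fD}+T_Q\bigr)\,ds+dM,\qquad d\langle M\rangle\le4S_QD\,ds,
\end{equation}
where $dM=2\sum_j\langle\zeta_j,\q\rangle\,dW_j$.

\section{Methodology}\label{sec:method}
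\subsection{Basic definitions}
In this section $(\cH,|\cdot|)$ is any separable Hilbert space. For a continuous cost $d\ge0$ on $\cH\times\cH$ let
\[
 \cW_d(\mu_1,\mu_2)=\inf_\Gamma\int d(x,y)\,\Gamma(dx,dy),
\]
the infimum being over all couplings $\Gamma$ of the probability measures $\mu_1,\mu_2$. For a Markov semigroup $\cP_t$ with transition probabilities $P_t(x,\cdot)$ we abbreviate
\[
 \cW^t_d(x,y)=\cW_d\bigl(P_t(x,\cdot),P_t(y,\cdot)\bigr).
\]
Two standard facts will be used. First, by convexity of the optimal cost \cite[Theorem~4.8]{Villani}, every coupling $\Gamma$ of $\mu_1,\mu_2$ satisfies
\begin{equation}\label{eq:convex}
 \cW_d(\cP_t^*\mu_1,\cP_t^*\mu_2)\le\int\cW_d^t(x,y)\,\Gamma(dx,dy).
\end{equation}
Second, for $d_0(x,y)=|x-y|\wedge1$, the distance $\cW_{d_0}$ is complete and metrises weak convergence \cite[Theorems~6.9 and~6.18]{Villani}.

Fix $\alpha\in(0,\frac12]$, $\upsilon\ge0$, $N\ge1$ and a continuous function $V:\cH\to[0,\infty)$. The semimetric $\td$ of \cite{CBK} is defined by
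\begin{equation}\label{eq:td}
\begin{gathered}
 \theta(x,y)=|x-y|^{2\alpha}e^{\alpha\upsilon|x|^2},\qquad \vartheta(x,y)=\theta(x,y)\wedge\theta(y,x),\\
 d_N=N\vartheta\wedge1,\qquad \td(x,y)^2=d_N(x,y)\bigl(1+V(x)+V(y)\bigr).
\end{gathered}
\end{equation}

\subsection{A contraction theorem for SPDEs}
Consider an equation
\begin{equation}\label{eq:X}
 dX=\cN(X)\,ds+\sum_j\zeta_j\,dW_j,\qquad X(0)=x,
\end{equation}
which is well posed as in Section~\ref{sec:solutions}. That is, solutions exist for any driving Brownian motions, they are unique in law and pathwise up to any stopping time, and they define a Feller Markov semigroup $\cP_t$. A \emph{control} is a progressively measurable process $u$ with values in $\R^n$. The controlled equation is
\begin{equation}\label{eq:Y}
 dY=\Bigl(\cN(Y)+\sum_{j\le n}u_j\zeta_j\Bigr)ds+\sum_j\zeta_j\,dW_j,\qquad Y(0)=y .
\end{equation}

\paragraph{Assumption B.} There are $C_0\ge1$ and $c_0>0$ with the following properties.
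\begin{itemize}
\item[\textbf{B1}] For all $x,y\in\cH$ and $t>0$ there are a control $u$ and a solution $Y$ of \eqref{eq:Y} on $[0,t]$ such that
\[
 \E\,\theta(X(t),Y(t))\le C_0e^{-c_0t}\theta(x,y),\qquad
 \E\Bigl(\int_0^t|u|^2ds\Bigr)^{\alpha}\le C_0\,\theta(x,y).
\]
\item[\textbf{B2}] The sublevel sets of $V$ are bounded, and $\cP_tV\le e^{-c_0t}V+C_0$ for all $t\ge0$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Let Assumption~B hold and put $T=c_0^{-1}\log(4C_0)$. Then $\cP_t$ has a unique invariant probability measure $\mu_*$, and there are $C,c>0$ such that
\begin{equation}\label{eq:main}
 \cW^t_{\td}(x,y)\le Ce^{-ct}\,\td(x,y)\qquad\text{for all }x,y\in\cH,\ t\ge T .
\end{equation}
\end{theorem}

The proof rests on the function
\[
 g(z)=(1+z)^{1/\alpha}-1,\qquad z\ge0 .
\]
It has three elementary properties:
\begin{enumerate}[label=(g\arabic*)]
\item $g(z)+g(z')\le g(z+z')$, because $g$ is convex and $g(0)=0$;
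\item $g(z^\alpha)\ge z$ and $g(z^{2\alpha})\ge z$, because $(1+z)^{1/\alpha}\ge(1+z)^m\ge1+z^m$ for $1\le m\le1/\alpha$;
\item $e^{-g}$ is decreasing and convex, because $g'>0$ and $g''\le(g')^2$.
\end{enumerate}
Let $C_\alpha$ be the constant in the Burkholder--Davis--Gundy inequality $\E|M_t|^{2\alpha}\le C_\alpha\E\langle M\rangle_t^\alpha$ for continuous local martingales starting at $0$ \cite[Theorem~IV.4.1]{RY}. From now on
\[
 d=1-e^{-g(N_0\vartheta)},\qquad N_0=4(1+C_\alpha)C_0 .
\]

\begin{lemma}\label{lem:key}
If \textbf{B1} holds, then for all $x,y\in\cH$ and $t\ge T$
\[
 \cW^t_d(x,y)\le1-\sqrt{1-d(x,y)} .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\vartheta(x,y)=\theta(x,y)$. Take $u$ and $Y$ from \textbf{B1} and set
\[
 M=\sum_{j\le n}\int_0^tu_j\,dW_j,\qquad I=\int_0^t|u|^2ds,\qquad Z=e^{-M-I/2}.
\]
Switch the control off at the first time $\tau_m$ at which $\int_0^s|u|^2$ reaches $m$. Novikov's condition then holds. Under the resulting Girsanov measure the shifted noises are independent Brownian motions, and up to $\tau_m$ the process $Y$ is the solution of \eqref{eq:X} which they drive, started at $y$. On $\{I<m\}$ the control is never switched off and the Girsanov density equals $Z$. Hence $\E[Z\,\mathbf 1_A(Y(t))\,\mathbf 1_{\{I<m\}}]\le P_t(y,A)$ for Borel sets $A$. As $I<\infty$ almost surely, letting $m\to\infty$ gives
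\[
 \E\bigl[Z\,\mathbf 1_A(Y(t))\bigr]\le P_t(y,A).
\]

So the image of the measure $(Z\wedge1)\,\bP$ under $(X(t),Y(t))$ has marginals dominated by $P_t(x,\cdot)$ and $P_t(y,\cdot)$. The two remainders have the same mass. Adding their product, divided by this mass if it is not zero, produces a coupling. Since $1-d\ge0$, we obtain
\begin{align*}
 1-\cW^t_d(x,y)&\ge\E\bigl[(Z\wedge1)\bigl(1-d(X(t),Y(t))\bigr)\bigr]\\
 &\ge\E\exp\bigl(-|M|-I-g(N_0\theta(X(t),Y(t)))\bigr)\\
 &\ge\E\,e^{-g(R)}\ \ge\ e^{-g(\E R)},
\end{align*}
where $R=|M|^{2\alpha}+I^\alpha+N_0\theta(X(t),Y(t))$. The third inequality uses (g2) and (g1), and the last is Jensen's inequality with (g3). By \textbf{B1} and the choice of $N_0$ and $T$,
\[
 \E R\le\bigl((1+C_\alpha)C_0+N_0C_0e^{-c_0t}\bigr)\theta(x,y)\le\tfrac12N_0\theta(x,y).
\]
Finally $g(z/2)\le g(z)/2$ by (g1), so $e^{-g(\E R)}\ge\sqrt{1-d(x,y)}$.
\end{proof}

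\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
\emph{Contraction.} Write $U(x,y)=V(x)+V(y)$. On the bounded set $\{U\le8C_0+4\}$ the function $1-d$ is bounded away from $0$. We can therefore fix $K\ge1$ such that
\[
 K\sqrt{1-d}+\tfrac14U\ge2C_0+1\qquad\text{on }\cH\times\cH .
\]
Let $\delta^2=d\,(K+U)$ and $t\ge T$. By \textbf{B2}, the integral of $U$ against any coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ is at most $2C_0+\frac12U(x,y)$. Lemma~\ref{lem:key} says that $\cW_d^t\le d/(1+\sqrt{1-d})$. The Cauchy--Schwarz inequality thus gives
\[
 (\cW^t_\delta)^2\le\frac{K+2C_0+\frac12U}{(1+\sqrt{1-d})(K+U)}\,\delta^2
 \le\frac{K+2C_0+\frac12U}{K+2C_0+1+\frac34U}\,\delta^2\le\rho_0^2\,\delta^2,
\]
where $\rho_0^2=(K+2C_0)/(K+2C_0+1)\in(\frac23,1)$. Splitting $[0,t]$ into $\lfloor t/T\rfloor$ equal intervals and using \eqref{eq:convex}, we get $\cW^t_\delta\le\rho_0^{\lfloor t/T\rfloor}\delta$.

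The ratio $(1-e^{-g(N_0z)})/(Nz\wedge1)$ is continuous and positive on $(0,\infty)$, with finite positive limits at both ends. So $\delta$ and $\td$ are bounded by constant multiples of each other, and \eqref{eq:main} follows.

\emph{The invariant measure.} Since $d_0\le\td\le(1+U)^{1/2}$, the bounds \eqref{eq:convex}, \eqref{eq:main} and \textbf{B2} give, for $t\ge T$ and $s\ge0$,
\[
 \cW_{d_0}\bigl(P_t(x,\cdot),P_{t+s}(x,\cdot)\bigr)\le Ce^{-ct}\bigl(1+2V(x)+C_0\bigr)^{1/2}.
\]
Hence $P_t(x,\cdot)$ converges weakly to a probability measure $\mu_*$. The limit is independent of $x$ by \eqref{eq:main} and invariant by the Feller property. If $\mu$ is invariant and $\varphi$ is bounded and continuous, then $\int\varphi\,d\mu=\int\cP_t\varphi\,d\mu\to\int\varphi\,d\mu_*$, so $\mu=\mu_*$.
\end{proof}

\begin{remark}[Spectral gap]\label{rmk:gap}
Let $\|\varphi\|_{\td}$ be the Lipschitz seminorm of $\varphi$ with respect to $\td$. Integrating $\varphi(x)-\varphi(y)$ against couplings, \eqref{eq:main} gives $\|\cP_t\varphi\|_{\td}\le Ce^{-ct}\|\varphi\|_{\td}$ for $t\ge T$. Moreover $\int V\,d\mu_*\le C_0$ by \textbf{B2} and weak convergence, so \eqref{eq:convex} gives
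\[
 \cW_{\td}(P_t(x,\cdot),\mu_*)\le Ce^{-ct}\bigl(1+V(x)+C_0\bigr)^{1/2},\qquad t\ge T.
\]
\end{remark}

\begin{remark}
Theorem~\ref{thm:abstract} contains \cite[Theorem~3.7]{CBK}, where $V$ is taken continuous, as the Harris theorem used there requires. In the notation of that paper, conditions A1 and A2 combine to
\[
 |X(s)-Y(s)|^2e^{\upsilon|X(s)|^2}\le|x-y|^2e^{\upsilon|x|^2}e^{-\chi s+\upsilon\Xi_\gamma},\qquad \bP(\Xi_\gamma\ge z)\le e^{-2\gamma z},
\]
with $\upsilon=\kappa_1/\kappa_2$ and $\chi=\kappa_0-\upsilon\kappa_3>0$, while A3 gives $|u|\le C|X-Y|$. So \textbf{B1} holds whenever $\alpha\upsilon<2\gamma$. Condition A4 gives \textbf{B2} by Gronwall's lemma.
\end{remark}

\section{Spectral gap for the stochastic 2LQG model}\label{sec:QG}
We return to \eqref{eq:QGvec} on $(\cH,\tn{\cdot})$, with $V(\q)=\tn{\q}^2$. The constants in \cite{CBK} are expressed through an unspecified constant $k_0$ for which \eqref{eq:B} holds. We take $k_0=(1+a)^{1/2}k_1$ and set, as there,
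\[
 k_B=\frac{k_0^2}{2\nu}=(1+a)k,\qquad r_0=\frac{2k_B}{\nu}\Bigl(\frac{h_1}{\nu}\|f\|_{-2}^2+T_Q\Bigr).
\]

\begin{theorem}\label{thm:QG}
Suppose that, for some $n\in\mathbb N$,
\begin{enumerate}[label=(\roman*)]
\item $r>r_0$,
\item $\Pi_nL^2\subset\range Q$, that is, $\sigma_1,\dots,\sigma_n>0$,
\item $\nu-2r\lambda_n^{-1}>0$.
\end{enumerate}
Let $\td$ be given by \eqref{eq:td}, with any $N\ge1$ and
\begin{equation}\label{eq:parameters}
 0<\gamma<\frac{\lambda_1^2\nu}{2\Tr Q},\qquad
 \upsilon=\frac{k_B}{\nu-2\gamma\Tr Q/\lambda_1^2},\qquad
 0<\alpha\le\frac12,\qquad \alpha<\frac{2\gamma}{h_1\upsilon}.
\end{equation}
Then the model has a unique invariant probability measure $\mu_*$, and there are $C,c,T>0$ such that
\[
 \cW_{\td}\bigl(P_t(\q_0,\cdot),P_t(\tq_0,\cdot)\bigr)\le Ce^{-ct}\,\td(\q_0,\tq_0)
\]
for all $\q_0,\tq_0\in\cH$ and $t\ge T$. In particular, for every large $t$ this is a contraction with factor $\rho=Ce^{-ct}<1$, and the conclusions of Remark~\ref{rmk:gap} hold.
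\end{theorem}

\begin{proof}
By Theorem~\ref{thm:abstract} it suffices to check Assumption~B. The two conditions may be checked with different constants, since both persist when $C_0$ is increased and $c_0$ is decreased.

\paragraph{The parameters.}
Consider the concave function $b(w)=2(\nu-k/w-\alpha S_Qw)$ on $(0,\infty)$. We claim that $\upsilon_*=2k/\nu$ satisfies
\begin{equation}\label{eq:condition}
 \upsilon_*\le\upsilon,\qquad b>0\ \text{ on }[\upsilon_*,\upsilon],\qquad
 \upsilon_*\Bigl(T_Q+\frac{E_f}{b(\upsilon_*)}\Bigr)<\frac{2r}{a}.
\end{equation}
First, $\upsilon_*\le k_B/\nu<\upsilon$. Next, \eqref{eq:parameters} gives $k_B/\upsilon+\alpha S_Q\upsilon<\nu$. This implies $b(\upsilon)>0$ and, by the inequality of arithmetic and geometric means, $4\alpha S_Qk_B<\nu^2$. Hence $\alpha S_Q\upsilon_*<\nu/4$ and $b(\upsilon_*)>\nu/2$. By concavity $b>0$ on $[\upsilon_*,\upsilon]$. Finally, the left side of the last inequality in \eqref{eq:condition} is at most $\frac{4k}\nu(T_Q+E_f/\nu)=2r_0/(1+a)<2r/a$.

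\paragraph{Proof of B1.}
Let $\q$ solve \eqref{eq:QGvec} from $\q_0$, and let $\tq$ solve the controlled equation from $\tq_0$ with the feedback of \cite{CBK},
\[
 u_j=r\sigma_j^{-1/2}(\Delta\phi_1,e_j),\qquad\text{so that}\qquad
 \sum_{j\le n}u_j\zeta_j=(r\Pi_n\Delta\phi_1,\,0)^t .
\]
The control is linear in $\bxi$ and $|u|\le C\tn{\bxi}$, so the pair $(\q,\tq)$ exists by Section~\ref{sec:solutions}. The noise cancels in $\bxi$, and \eqref{eq:monotone} gives
\[
 \frac12\frac{d}{ds}\tn{\bxi}^2\le kD\|\bphi\|^2-\frac\nu2|\Delta\bphi|^2-rh_2\|\phi_2\|^2-rh_1\|\Pi_n\phi_1\|^2 .
\]
By (iii), $\frac\nu2|\Delta\bphi|^2\ge rh_1\|(1-\Pi_n)\phi_1\|^2$. The right side is therefore at most $(kD-r)\|\bphi\|^2$, and \eqref{eq:norms} yields
\begin{equation}\label{eq:FP}
 \frac{d}{ds}\tn{\bxi}^2\le\Bigl(2kD-\frac{2r}a\Bigr)\tn{\bxi}^2 .
\end{equation}

We offset the term $2kD$ by the dissipation in \eqref{eq:energy}, multiplied by a weight which equals $\upsilon_*$ most of the time and rises to $\upsilon$ at the end. By \eqref{eq:condition} we can fix $\eps>0$ so small that $b_\eps(w):=b(w)-2\eps S_Qw-\eps$ is positive on $[\upsilon_*,\upsilon]$ and
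\[
 \chi:=\frac{2r}a-\upsilon_*\Bigl(T_Q+\frac{E_f}{b_\eps(\upsilon_*)}\Bigr)>0 .
\]
Given $t>0$, define for $s\in[0,t]$
\[
 w(s)=\max\bigl\{\upsilon_*,\ \upsilon e^{-\eps\lambda_1(t-s)/a}\bigr\},\qquad \hat M_s=\int_0^sw\,dM ,
\]
with $M$ as in \eqref{eq:energy}. By \eqref{eq:norms}, $w'V(\q)\le\eps wD$ almost everywhere. Put
\[
 \Xi=\sup_{s\le t}\Bigl(\hat M_s-\frac{\alpha+\eps}2\langle\hat M\rangle_s\Bigr).
\]
The exponential martingale inequality gives $\bP(\Xi\ge z)\le e^{-(\alpha+\eps)z}$ for $z\ge0$, so $\E e^{\alpha\Xi}\le1+\alpha/\eps$. From \eqref{eq:energy} and the bound $\hat M_s\le\Xi+2(\alpha+\eps)S_Q\int_0^sw^2D\,d\tau$ we get
\begin{align*}
 w(s)V(\q(s))&-w(0)V(\q_0)+\int_0^s\Bigl(2kD-\frac{2r}a\Bigr)d\tau\\
 &\le\Xi+\int_0^s\Bigl[w\bigl(T_Q+2\sqrt{E_fD}-b_\eps(w)D\bigr)-\frac{2r}a\Bigr]d\tau\\
 &\le\Xi+\int_0^s\Bigl[w\Bigl(T_Q+\frac{E_f}{b_\eps(w)}\Bigr)-\frac{2r}a\Bigr]d\tau
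 \ \le\ \Xi+C_1-\chi s .
\end{align*}
Here $C_1$ is deterministic and independent of $s,t,\q_0,\tq_0$. Indeed, the last integrand is bounded, and it equals $-\chi$ outside an interval of length at most $\frac{a}{\eps\lambda_1}\log(\upsilon/\upsilon_*)$. Combining this with \eqref{eq:FP}, Gronwall's lemma and $w(0)\le\upsilon$, we arrive at
\begin{equation}\label{eq:pathwise}
 \tn{\bxi(s)}^2e^{w(s)V(\q(s))}\le\theta(\q_0,\tq_0)^{1/\alpha}\,e^{\Xi+C_1-\chi s},\qquad 0\le s\le t .
\end{equation}
At $s=t$ the left side is $\theta(\q(t),\tq(t))^{1/\alpha}$. Also, since $|u|\le C\tn{\bxi}$, integrating \eqref{eq:pathwise} gives
\[
 \int_0^t|u|^2ds\le C^2\chi^{-1}\theta(\q_0,\tq_0)^{1/\alpha}e^{\Xi+C_1}.
\]
Raising these two bounds to the power $\alpha$ and taking expectations proves \textbf{B1}.

\paragraph{Proof of B2.}
The sublevel sets of $V$ are balls. Put $\gamma_1=\nu\lambda_1/a$. By \eqref{eq:energy}, Young's inequality and \eqref{eq:norms},
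\[
 dV(\q)\le\bigl(-\gamma_1V(\q)+E_f/\nu+T_Q\bigr)\,ds+dM .
\]
Multiplying by $e^{\gamma_1s}$, localising $M$ and using Fatou's lemma, we obtain $\cP_tV\le e^{-\gamma_1t}V+(E_f/\nu+T_Q)/\gamma_1$.
\end{proof}

\begin{remark}[The constants]\label{rmk:constants}
Hypotheses (i)--(iii), the formulas for $r_0$ and $\upsilon$, and the range of $\gamma$ are those of \cite[Theorem~4.1]{CBK}. Two points of bookkeeping deserve mention.

First, the Gronwall step in \cite{CBK} uses the rate $2r$, whereas the passage from $\|\bphi\|$ to $\tn{\bxi}$ gives $2r/a$, as in \eqref{eq:FP}. Also, the computation there produces $2k_B$ rather than $k_B$ in the numerator of $\upsilon$. Our choice of $k_0$ absorbs both factors, so that the formulas hold as printed.

Second, the exponents stated in \cite{CBK} are $\alpha<\alpha_0=\frac12\wedge\frac{2\gamma}{\upsilon+2\gamma}$. They all satisfy \eqref{eq:parameters} when $h_1\le1$. This is only a choice of the unit of depth, since \eqref{eq:QG} and \eqref{eq:qpsi} do not involve the common scale of the weights $h_1,h_2$. In other units the factor $h_1$ has to be kept in the argument of \cite{CBK} too, because the energy estimate there contains $2h_1\Xi_\gamma$ in place of $\Xi_\gamma$.

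Nothing that the argument of \cite{CBK} yields is lost by these conventions. For any $h_1$ and any constant $k_1$ in \eqref{eq:B}, that argument, with all factors kept, requires
\[
 \upsilon=\frac{2k}{\nu-2\gamma\Tr Q/\lambda_1^2},\qquad \alpha\upsilon<\frac{\gamma}{h_1},\qquad
 \upsilon\Bigl(T_Q+\frac{E_f}\nu\Bigr)<\frac{2r}a .
\]
Then $b(\upsilon)>\nu$, so \eqref{eq:condition} holds with $\upsilon_*=\upsilon$. Apart from $\alpha\le\frac12$, our proof uses (i) and \eqref{eq:parameters} only through \eqref{eq:condition}, so it covers these parameters as well. In this case the weight $w$ is constant. The varying weight serves only to make one threshold $r_0$ work for every $\gamma$.
\end{remark}

\begin{remark}[Finite dimensional noise]
No lower bound on $\sigma_j$ for $j>n$ was used. Theorem~\ref{thm:QG} therefore includes noise that acts on the first $n$ modes of the upper layer only.
\end{remark}

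\end{document}
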